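\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Conj}[Thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\brq}{^{[q]}}
\newcommand{\eM}{{}^e\!M}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fpt}{fpt}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Convergence and semicontinuity of splitting numbers]
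{The rate of convergence and the lower semicontinuity of the Frobenius
splitting numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $e$th normalized Frobenius splitting number of any
$d$-dimensional Noetherian local ring of characteristic $p$ is within
$d/p^e$ of the F-signature. Using a sharp form of this bound, we prove that
the F-signature is lower semicontinuous on every Noetherian ring of
characteristic $p$ whose domain quotients are regular on a nonempty open set.
In finite Krull dimension, this condition is also necessary for
semicontinuity on all quotients of the ring.
\end{abstract}
\maketitle

\section{Introduction and terminology}

All rings in this paper are commutative, Noetherian and of prime
characteristic $p$. We write $q=p^e$ and $q'=p^{e'}$, and $\lambda$ denotes
length. The notation $(R,\fm,k)$ stands for a local ring with its maximal
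ideal and residue field. Rings are not assumed to be F-finite, excellent,
equidimensional or of finite Krull dimension unless we say so.

The normalized Frobenius splitting numbers $s_e(R)$ of a local ring measure
the proportion of $R^{1/q}$ that is free over $R$. Tucker \cite{T} proved
that they converge, and their limit is the F-signature $s(R)$ of Huneke and
Leuschke \cite{HL}. Enescu and Yao \cite{EY} studied $s_e$ as a function on
$\Spec(R)$ and proved that it is lower semicontinuous for several classes of
excellent rings. To pass from $s_e$ to $s$, one needs an estimate
$|s_e(R_P)-s(R_P)|\le C/q$ with $C$ independent of the prime $P$. Such
estimates are proved in \cite{P,PT,LM}, under finiteness hypotheses on $R$
and with a constant that depends on $R$.

Our main result, Theorem~\ref{rate}, is that
\[
|s_e(R)-s(R)|\le \frac{\dim(R)}{p^e}\qquad (e\ge1)
\]
for \emph{every} local ring $R$. When $R$ is F-pure, the F-pure threshold of
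$\fm$ may be subtracted from the numerator, and the resulting bound is
attained by singular rings of every positive dimension. It follows that $s_e$
converges uniformly to $s$ on the spectrum of any ring of finite Krull
dimension. We then show that $s$, as well as every $s_e$, is lower
semicontinuous as soon as each domain $R/P$ is regular on a nonempty open set
(Theorem~\ref{semi}). No condition on formal fibers, chains of primes or
dimension is needed. In finite dimension this is the largest class of rings,
closed under quotients, on which semicontinuity holds
(Theorem~\ref{converse}).

We turn to the definitions. For an $R$-module $N$, let $F^e(N)=F^e_R(N)$ be
the base change of $N$ along the $e$th Frobenius map $R\to R$, and let
$z^q\in F^e(N)$ be the image of $z\in N$. The restriction of scalars of a
module $M$ along the same map is written $\eM$. For reduced $R$ we identify
${}^e\!R$ with $R^{1/q}$.

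\begin{Def}
Let $(R,\fm,k)$ be a local ring of dimension $d$, let $E=E_R$ be the
injective hull of $k$, with socle generator $u$, and let $M$ be a finitely
generated $R$-module.
\begin{enumerate}
\item Let $I_e(M)$ be the kernel of the map $M\to M\otimes_R F^e(E)$,
$x\mapsto x\otimes u^q$. It contains $\fm\brq M$. Put
\[
\ell_e(M)=\lambda(M/I_e(M)),\qquad s_e(M)=\ell_e(M)/q^d .
\]
The number $s_e(M)$ is the \emph{$e$th normalized Frobenius splitting number}
of $M$, and $s(R)=\lim_e s_e(R)$ is the \emph{F-signature} of $R$.
\item Suppose that $R$ is F-pure, that is, $I_e(R)\ne R$ for some
(equivalently, all) $e\ge1$. Put
\[
\nu_e(R)=\max\{t:\fm^t\not\subseteq I_e(R)\},\qquad
\fpt(R)=\lim_e \nu_e(R)/q .
\]
This limit is the \emph{F-pure threshold} of $\fm$ \cite{TW}. Following
\cite{DNS}, we call $\delta(R)=d-\fpt(R)$ its \emph{defect}.
\end{enumerate}
\end{Def}

We use the following standard facts; see \cite{AE} and \cite[Lemma~2.1]{Y}.
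If $R$ is F-finite, then
\begin{equation}\label{maps}
I_e(M)=\{x\in M:\phi(x)\in\fm\text{ for all }\phi\in\Hom_R(\eM,R)\},
\end{equation}
and the largest rank of a free direct summand of $\eM$ is
\begin{equation}\label{freerank}
a_e(M)=[k:k^q]\,\ell_e(M).
\end{equation}
For examples we use Fedder's formula \cite{F} (compare
\cite[Proposition~3.1]{EY}). If $R=S/(f_1,\dots,f_c)$, where $(S,\fn)$ is
regular and $f_1,\dots,f_c$ is a regular sequence, then
\begin{equation}\label{fedder}
I_e(R)=\big(\fn\brq:_S(f_1\cdots f_c)^{q-1}\big)R .
\end{equation}
We also need the next result, for which see \cite[Lemma~2.5 and
Theorem~1.3]{Y} and \cite{HL,AL}.

\begin{Thm}\label{known}
Let $R$ be a local ring and $e\ge1$. Then $R$ is regular if and only if
$s_e(R)=1$. If $R$ is complete, then it is strongly F-regular if and only if
$s(R)>0$.
\end{Thm}

\section{The conjecture and its optimal form}

For a ring $R$ and a finitely generated module $M$, we write $s_e$, $s_{e,M}$
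and $s$ for the functions on $\Spec(R)$ that send $P$ to $s_e(R_P)$,
$s_e(M_P)$ and $s(R_P)$. A real function $f$ is \emph{lower semicontinuous}
if all the sets $\{f>t\}$ are open. Our starting point is
\cite[Conjecture~2.1]{EY}; a version for modules is proposed in
\cite[Remark~5.5]{EY}.

\begin{Conj}[Enescu--Yao]
If $R$ is excellent and locally equidimensional, then $s_e$ is lower
semicontinuous for every $e$.
\end{Conj}

Enescu and Yao proved this when $R$ is F-finite, a quotient of a regular
ring, or Gorenstein. They also proved it when $R$ is essentially of finite
type over an excellent semilocal ring $A$ and $R\otimes_A\widehat A$ is
locally equidimensional. Polstra \cite{P} proved uniform convergence, and the
lower semicontinuity of $s$, for rings that are F-finite or essentially of
finite type over an excellent local ring; see also \cite{PT}.

The conjecture itself is now a theorem, by the generic local duality of
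Hochster and Yao \cite{HY} and its extension by Lyu and Meng \cite{LM}. The
paper \cite{LM} is the closest to ours. It also proves uniform convergence
and the lower semicontinuity of $s$ for all excellent rings, and under some
weaker hypotheses. Its constants come from the discriminants of generically
\'etale Noether normalizations of completed local rings. They therefore
depend on the ring, and the method needs the completions to which it is
applied to be generically reduced.

Some hypothesis is necessary for semicontinuity, as Hochster's examples
\cite{H} show. Recall that a domain is \emph{J-0} if its regular locus
contains a nonempty open set. We aim to show that the right hypothesis is
\begin{equation}\label{J}
R/P\text{ is J-0 for every }P\in\Spec(R),\tag{J}
\end{equation}
and that in finite dimension uniform convergence needs no hypothesis at all.
Every J-2 ring satisfies \eqref{J}. Besides the quasi-excellent rings, this
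includes all algebras of finite type over an arbitrary one-dimensional local
ring \cite[Tag 07PJ]{St}, whose formal fibers need not be reduced.

We begin with some general facts. The first lemma is essentially contained in
\cite[Remark~2.3 and Section~5]{Y}. We prove it to make clear that
equidimensionality plays no role.

\begin{Lma}\label{basic}
Let $(R,\fm,k)$ be a local ring, $M$ a finitely generated module, and
$R\to T$ a flat local map. Write $M_T=M\otimes_RT$.
\begin{enumerate}
\item If $\fm T$ is the maximal ideal of $T$, then
$I_e(M_T)=I_e(M)\otimes_RT$. Hence $\ell_e$, $s_e$, $s$, F-purity, $\nu_e$
and $\delta$ are unchanged on passing to $T$. There is such a $T$ that is
complete with algebraically closed residue field, and therefore F-finite.
\item If $T/\fm T$ is Artinian, then $\ell_e(M_T)\le\ell_e(M)$.
\item For every prime $P$ of $R$ we have $s_e(M)\le s_e(M_P)$. Moreover
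$s_e(R)\le1$.
\end{enumerate}
\end{Lma}

\begin{proof}
(1) Here $E_T=E_R\otimes_RT$, and $F^e$ commutes with base change, so the
first claim follows from flatness. If $\widehat R=k[[X]]/I$, we may take
$T=\overline k[[X]]/I\overline k[[X]]$.

(2) Write $\Phi=M_T\otimes_TF^e_T(-)$ and $N=E_R\otimes_RT$. Choose a
composition series $0=N_0\subset\dots\subset N_l$ of the submodule
$k\otimes_RT$ of $N$, and let $G_i$ be the image of $\Phi(N_i)$ in $\Phi(N)$.
By flatness $G_l\cong(M/I_e(M))\otimes_RT$, which has length $l\,\ell_e(M)$.
By right exactness, $G_i/G_{i-1}$ is the image of $\Phi(N_i/N_{i-1})$ in
$\Phi(N/N_{i-1})$. Some map $N/N_{i-1}\to E_T$ carries $N_i/N_{i-1}$ onto the
socle, so $G_i/G_{i-1}$ maps onto $M_T/I_e(M_T)$. Thus
$l\,\ell_e(M)\ge l\,\ell_e(M_T)$.

(3) Take $T$ complete with algebraically closed residue field, as in (1), and
let $P'$ be a minimal prime of $PT$. Then (2) applies to $R_P\to T_{P'}$, and
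$\height P'=\height P$. Put $c=\dim(T/P')\le\dim(R)-\height P$. The domain
$T/P'$ is finite over a power series ring in $c$ variables over a perfect
field, so its fraction field $\kappa$ satisfies $[\kappa:\kappa^q]=q^c$. Free
summands localize, so \eqref{freerank} gives
\[
\ell_e(M)=a_e(M_T)\le a_e(M_{T_{P'}})=q^c\ell_e(M_{T_{P'}})
\le q^c\ell_e(M_P).
\]
This proves the first claim. For the second, we may assume that $e\ge1$ and
take $P$ minimal. Then $R_P$ is either a field or not F-pure, so
$s_e(R_P)\in\{0,1\}$.
\end{proof}

\begin{Lma}[compare \cite{TW}]\label{fpt}
If $R$ is an F-pure local ring of dimension $d$ and $e\ge1$, then
$\nu_e(R)/(q-1)\le\fpt(R)\le d$.
\end{Lma}

\begin{proof}
We may assume that $R$ is complete with algebraically closed residue field.
Suppose that $\phi(c^{1/q})=1$ and $\psi(b^{1/q'})=1$ for $R$-linear maps
$\phi$ and $\psi$. Then $\phi\circ\psi^{1/q}$ sends $(c^{q'}b)^{1/qq'}$ to
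$1$. Hence $\nu_{e+e'}\ge q'\nu_e+\nu_{e'}$. So $\nu_e/q$ is nondecreasing
and $\nu_{ne}\ge\nu_e(q^n-1)/(q-1)$, which gives the first inequality. Since
$\fm$ has a reduction with $d$ generators, there is a constant $t$ with
$\fm^{dq+t}\subseteq\fm\brq$ for all $q$. This gives the second.
\end{proof}

Openness will be checked with Nagata's criterion \cite[Theorem~24.2]{M}.

\begin{Prop}\label{nagata}
A subset $U$ of $\Spec(R)$ is open if and only if it is stable under
generization and, for each $P\in U$, there is $g\notin P$ with
$V(P)\cap D(g)\subseteq U$.
\end{Prop}

\section{Arbitrary local rings}

Until Theorem~\ref{rate}, let $(R,\fm,k)$ be a complete local domain of
dimension $d\ge1$, with $k$ algebraically closed and with fraction field $K$.
Thus $[K^{1/q}:K]=q^d$ and $a_e=\ell_e$. We call a valuation
$v:K\to\mathbb R\cup\{\infty\}$ \emph{admissible} if $v\ge0$ on $R$ and
$v\ge1$ on $\fm$.

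As in \cite{T,PT}, we compare $R^{1/q'}$ with a free module by maps in both
directions. There the error is bounded by means of Hilbert--Kunz functions of
the cokernels. We bound it instead by the value of a determinant, and then
choose the maps so that this value can be computed. Valuations with value
group $\mathbb Z^d$ were used earlier by Hern\'andez and Jeffries \cite{HJ}
to prove the existence of limits of this kind.

\begin{Lma}\label{det}
Let $M$ and $N$ be finitely generated torsion-free $R$-modules of the same
rank. Let $\alpha:M\to N$ and $\beta:N\to M$ be $R$-linear, and let $D$ be
the determinant of $\beta\alpha$ on $M\otimes_RK$. Then, for every admissible
$v$,
\[
|\ell_e(M)-\ell_e(N)|\le q^{d-1}v(D).
\]
\end{Lma}

\begin{proof}
Since $\alpha\beta$ also has determinant $D$, it is enough to bound
$\ell_e(M)-\ell_e(N)$. Put $\theta=\beta\alpha$ and
$b=\lambda\big(M/(I_e(M)+\theta M)\big)$. The map $\beta$ induces a map
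$N/I_e(N)\to M/I_e(M)$ whose cokernel has length at most $b$. Hence
$\ell_e(M)-\ell_e(N)\le b$.

Let $\Theta$ denote $\theta$ regarded as an endomorphism of $\eM$. By
\eqref{maps}, the reductions modulo $\fm$ of the $R$-linear maps $\eM\to R$
separate the points of the finite-dimensional $k$-vector space
${}^e(M/I_e(M))$. So they make up its whole dual space. As $k$ is perfect,
the functionals that vanish on the image of $\Theta$ form a subspace of
dimension $b$. Lifting a basis of this subspace and using Nakayama's lemma,
we obtain a surjection
\[
\pi:\eM\to R^b\qquad\text{with}\qquad\pi(\Theta(\eM))\subseteq\fm R^b .
\]

Let $V$ be the valuation ring of $v$, and let $L$ be the $V$-span of $\eM$ in
$\eM\otimes_RK$. It is finitely generated and torsion-free over $V$, hence
free, and $\Theta L\subseteq L$. The map $\pi$ extends to a surjection
$L\to V^b$. Choose a basis of $L$ in which this surjection is the projection
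onto the first $b$ coordinates. The matrix of $\Theta$ in this basis has
entries in $V$, and its first $b$ rows have entries in $\fm V$. Therefore
$v(\det_K\Theta)\ge b$.

On the other hand, $\eM\otimes_RK$ is a vector space over $K^{1/q}$, on which
$\Theta$ is linear with determinant $D^{1/q}$. The norm of the purely
inseparable extension $K^{1/q}/K$ is $z\mapsto z^{q^d}$. So
$\det_K\Theta=D^{q^{d-1}}$, and $b\le q^{d-1}v(D)$.
\end{proof}

\begin{Lma}\label{val}
Let $w_1,\dots,w_d\ge1$ be real numbers that are linearly independent over
$\mathbb Q$. There are elements $x_1,\dots,x_d\in\fm$ and an admissible
valuation $v$ such that $v(x_i)=w_i$ and $\Lambda=\sum_i\mathbb Zw_i$ has
finite index in $\Gamma=v(K^\times)$. In particular $\Gamma\cong\mathbb Z^d$.
\end{Lma}

\begin{proof}
Let $x_1,\dots,x_d$ generate a reduction of $\fm$. Then $R$ is finite over
the power series ring $A=k[[x_1,\dots,x_d]]$. Give $A$ the monomial valuation
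with weights $w_i$, and let $v$ be any extension of it to $K$. The field
extension is finite, so $[\Gamma:\Lambda]<\infty$ and we may regard $\Gamma$
as a subgroup of $\mathbb Q\Lambda\subseteq\mathbb R$. Since $R$ is integral
over $A$, we have $v\ge0$ on $R$. Since $\fm$ is integral over
$(x_1,\dots,x_d)R$, we have $v\ge\min_i w_i\ge1$ on $\fm$.
\end{proof}

\begin{Prop}\label{gram}
Suppose that $R$ is F-pure, and let $v$ be as in Lemma~\ref{val}. There is a
constant $C$ such that, for every $e\ge1$, there are $R$-linear maps
$\alpha:R^{\oplus q^d}\to R^{1/q}$ and $\beta:R^{1/q}\to R^{\oplus q^d}$ with
\[
\frac{v(\det\beta\alpha)}{q^d}\le
\sum_{i=1}^dw_i-\frac{\nu_e(R)}q+\frac{2C}q .
\]
\end{Prop}

\begin{proof}
The monoid $v(R\setminus\{0\})$ generates the group $\Gamma$, so it maps onto
the finite group $\Gamma/\Lambda$. Let $h=[\Gamma:\Lambda]$, choose
$b_1,\dots,b_h\in R$ whose values represent the cosets of $\Lambda$, and put
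$C=\max_jv(b_j)$.

Extend $v$ to $K^{1/q}$. Its value group there is $q^{-1}\Gamma$, and the
group $G=q^{-1}\Gamma/\Gamma$ has order $q^d$. Consider the $hq^d$ elements
\[
(b_jx_1^{n_1}\cdots x_d^{n_d})^{1/q}\in R^{1/q},
\qquad 1\le j\le h,\quad 0\le n_i<q .
\]
Their values represent each class of $q^{-1}\Gamma/\Lambda$ exactly once, and
hence each class of $G$ exactly $h$ times. The average of these values is at
most $C/q+\frac12\sum_iw_i$. For each $\gamma\in G$, let $z_\gamma$ be the
element of least value among the $h$ elements in the class $\gamma$. Then
\begin{equation}\label{average}
\frac1{q^d}\sum_{\gamma\in G}v(z_\gamma)\le\frac Cq+\frac12\sum_iw_i .
\end{equation}
For $t_\gamma\in K$, the nonzero terms of $\sum_\gamma t_\gamma z_\gamma$
have distinct values, so
\begin{equation}\label{orth}
v\Big(\sum_\gamma t_\gamma z_\gamma\Big)=\min_\gamma v(t_\gamma z_\gamma).
\end{equation}
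In particular the $z_\gamma$ are linearly independent, and so they form a
basis of $K^{1/q}$ over $K$.

By \eqref{maps}, there are $c\in\fm^{\nu_e(R)}$ and an $R$-linear map
$\phi:R^{1/q}\to R$ with $\phi(c^{1/q})=1$. Extend $\phi$ to a $K$-linear map
$K^{1/q}\to K$. Put
\[
\sigma=\min_\gamma\big(v(\phi(z_\gamma))-v(z_\gamma)\big)\in q^{-1}\Gamma,
\]
and let $\gamma_0\in G$ be the class of $-\sigma$. We claim that, for every
nonzero $z\in K^{1/q}$,
\begin{equation}\label{shift}
v(\phi(z))\ge v(z)+\sigma,\quad\text{with equality if and only if }
v(z)\in\gamma_0 .
\end{equation}
The inequality follows from \eqref{orth}. Since $\phi(z)\in K$, equality
forces $v(z)\in\gamma_0$. In particular, the minimum defining $\sigma$ is
attained at $\gamma_0$. Conversely, suppose that $v(z)\in\gamma_0$. By
\eqref{orth} we can write $z=tz_{\gamma_0}+z'$ with $t\in K$ and
$v(tz_{\gamma_0})=v(z)<v(z')$. Then
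$v(\phi(tz_{\gamma_0}))=v(z)+\sigma<v(\phi(z'))$, so equality holds. This
proves the claim. Taking $z=c^{1/q}$ in \eqref{shift} gives
\begin{equation}\label{sigma}
\sigma\le-\nu_e(R)/q .
\end{equation}

Let $\alpha$ send the standard basis to the $z_\gamma$, and let
$\beta(z)=(\phi(z_\gamma z))_{\gamma\in G}$. Then
\[
\det\beta\alpha=\sum_\tau\pm\prod_{\gamma\in G}\phi(z_\gamma z_{\tau(\gamma)}),
\]
where $\tau$ runs over the permutations of $G$. By \eqref{shift}, each term
has value at least $2\sum_\gamma v(z_\gamma)+q^d\sigma$. Equality holds for
exactly one permutation, namely $\tau(\gamma)=\gamma_0-\gamma$. Hence
\[
v(\det\beta\alpha)=2\sum_\gamma v(z_\gamma)+q^d\sigma,
\]
and the proposition follows from \eqref{average} and \eqref{sigma}.
\end{proof}

\begin{Thm}\label{rate}
Let $R$ be any local ring of characteristic $p$ and dimension $d$, and let
$e\ge1$. If $R$ is not F-pure, then $s_e(R)=s(R)=0$. If $R$ is F-pure, then
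\[
|s_e(R)-s(R)|\le\frac{\delta(R)}{p^e}=\frac{d-\fpt(R)}{p^e}\le\frac d{p^e}.
\]
\end{Thm}

\begin{proof}
The first statement is immediate from the definitions, so let $R$ be F-pure.
By Lemma~\ref{basic}(1), we may assume that $R$ is complete with
algebraically closed residue field. An F-pure ring is reduced. If $d=0$, then
$R$ is a field and there is nothing to prove, so let $d\ge1$.

Suppose first that $R$ is a domain. Choose $w_1,\dots,w_d$ and $v$ as in
Lemma~\ref{val}. By \eqref{freerank} we have
$\ell_e(R^{1/q'})=\ell_{e+e'}(R)$. Apply Lemma~\ref{det} to the maps that
Proposition~\ref{gram} provides for the exponent $e'$, and divide by
$(qq')^d$. We obtain
\[
|s_e(R)-s_{e+e'}(R)|\le
\frac1q\Big(\sum_iw_i-\frac{\nu_{e'}(R)}{q'}+\frac{2C}{q'}\Big).
\]
The constant $C$ does not depend on $e'$, so letting $e'\to\infty$ gives
\[
|s_e(R)-s(R)|\le\frac1q\Big(\sum_iw_i-\fpt(R)\Big).
\]
The $w_i$ can be taken arbitrarily close to $1$, and the assertion follows.

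Now suppose that $R$ has two distinct minimal primes $P_1$ and $P_2$. Each
$P_i$ is the annihilator of an element of $R$, and that element also kills
$P_i^{1/q}$. So every $R$-linear map $\phi:R^{1/q}\to R$ sends $P_i^{1/q}$
into $P_i$. Hence $\phi$ induces a map ${}^e\!R'\to R'$, where
$R'=R/(P_1+P_2)$. By \eqref{maps}, the preimage of $I_e(R')$ in $R$ is
contained in $I_e(R)$. In particular $R'$ is F-pure. Since
$\dim(R')\le d-1$, Lemmas~\ref{basic}(3) and~\ref{fpt} give
\[
\ell_e(R)\le\ell_e(R')\le q^{d-1},\qquad\fpt(R)\le\fpt(R')\le d-1 .
\]
Thus $s(R)=0$ and $s_e(R)\le1/q\le\delta(R)/q$.
\end{proof}

\begin{Rem}
The bound $\delta(R)/q$ is attained for all $p$, all $e\ge1$ and all $d\ge1$.
For $R=k[[x,y,t_1,\dots,t_{d-1}]]/(xy)$, formula \eqref{fedder} gives
$I_e(R)=(x,y,t_1^q,\dots,t_{d-1}^q)$. So $s_e(R)=1/q$, $s(R)=0$ and
$\delta(R)=1$.

Nor can it be improved by a constant factor for strongly F-regular rings. The
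ring $R=k[[x,y,z]]/(xy-z^n)$ has $s(R)=1/n$. By \eqref{fedder},
$z^{q-1}\notin I_e(R)$ for every $e$, so $\delta(R)\le1$. For $n\ge q$ we
have $I_e(R)=(x,y,z^q)$, and hence $s_e(R)-s(R)=1/q-1/n$.
\end{Rem}

\begin{Rem}
Since the bound $d/q$ is the same for all rings of dimension $d$, it can be
used to compare different rings. For instance, let $R_p$ be any local rings
of bounded dimension whose characteristics $p$ tend to infinity. Then
$s(R_p)-s_1(R_p)\to0$, so limits of F-signatures as $p\to\infty$ can always
be computed from the first splitting number.

For another instance, let $f_1,\dots,f_c$ and $g_1,\dots,g_c$ be regular
sequences in a regular local ring $(S,\fn)$, with $f_i-g_i\in\fn\brq$ for
some $e\ge1$. By \eqref{fedder} the two quotient rings have the same $s_e$.
Their F-signatures therefore differ by at most $2(\dim(S)-c)/q$. For complete
intersections, this is a uniform and explicit form of the $\fn$-adic
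continuity studied in \cite{PS}.
\end{Rem}

\section{Rings whose domain quotients are J-0}

We now study the splitting numbers at a general point $Q$ of a closed set
$V(P)$. The generic constancy of $s_e$ along $V(P)$ is the method of
\cite{EY}, and \cite{HY,LM} establish it beyond the excellent case. We claim
no novelty for it. We give a complete proof because we also need a bound on
$\delta(R_Q)$, which lets us apply Theorem~\ref{rate} to rings of infinite
dimension. The idea of proving generic freeness for a relative form of the
injective hull comes from \cite{HY}. In place of generic local duality, we
use the following consequence of Macaulay's theorem.

\begin{Lma}\label{macaulay}
For a finitely generated module $C$ over a power series ring
$k[[Z_1,\dots,Z_r]]$, with $k$ a field, put $H_C(n)=\dim_kC/(Z)^nC$. Fix one
such module $C_0$. There is an integer $N$ with the following property. If
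$C$ is another such module, with the same $r$ but over any field, and
$H_C(n)=H_{C_0}(n)$ for $n\le N$, then $H_C(n)\le H_{C_0}(n)$ for all $n$.
\end{Lma}

\begin{proof}
The idealization $k[Z]\ltimes(\gr_{(Z)}C)(-1)$ is a standard graded algebra.
Its component of degree $n\ge1$ has dimension
$\dim_kk[Z]_n+H_C(n)-H_C(n-1)$. By Macaulay's theorem
\cite[Section~4.2]{BH}, this algebra has the same Hilbert function as the
quotient of a polynomial ring in $r+H_C(1)$ variables by a lex-segment ideal
$J(C)$. Given the number of variables, the monomials of degree $n$ in $J(C)$
depend only on the value of the Hilbert function at $n$.

Let $N\ge1$ bound the degrees of the monomial generators of $J(C_0)$. If
$H_C(n)=H_{C_0}(n)$ for $n\le N$, then $J(C)$ contains these generators, and
hence every monomial of $J(C_0)$. So
$H_C(n)-H_C(n-1)\le H_{C_0}(n)-H_{C_0}(n-1)$ for all $n\ge1$. Summing these
inequalities proves the lemma.
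\end{proof}

Until Theorem~\ref{semi}, fix a ring $R$, a finitely generated module $M$, an
exponent $e$, and a prime $P=(x_1,\dots,x_r)$ such that $A=R/P$ is J-0. A
statement holds \emph{for general $Q$} if it holds for all
$Q\in V(P)\cap D(g)$, for some $g\notin P$. After inverting an element
outside $P$, we may assume that $A$ is regular and, by generic freeness
\cite[Theorem~24.1]{M}, that $\gr_PR$ is free over $A$.

Given $Q\in V(P)$, put $T=\widehat{R_Q}$, $T_n=T/P^nT$ and $h=\dim(A_Q)$.
Choose a coefficient field $k\subseteq T$ and elements $y_1,\dots,y_h\in T$
that lift a regular system of parameters of $T_1$. The subring
$B=k[[y_1,\dots,y_h]]$ of $T$ maps isomorphically onto $T_1$. Since
$\gr_{PT}T=(\gr_PR)\otimes_AB$, the modules $P^iT/P^nT$ with $i\le n$ are
finite and free over $B$.

Let $S=B[[X_1,\dots,X_r]]$, mapped onto $T$ by $X_j\mapsto x_j$. The ideal of
$(X)$-adic initial forms of the kernel is extended from the kernel of
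$A[X]\to\gr_PR$. So the number of generators of $\ker(S\to T)$ is bounded
independently of $Q$. It follows that there is a presentation
\begin{equation}\label{pres}
S^b\longrightarrow S^a\longrightarrow M_T\longrightarrow0
\end{equation}
with $a$ and $b$ independent of $Q$.

Write $(-)^*=\Hom_B(-,B)$, and put
\[
\omega_n=T_n^*,\qquad E_n=(0:_{E_{R_P}}P^n).
\]
For $0\le i\le n$ we have $\omega_i=(0:_{\omega_n}P^i)$ and
$\omega_n/\omega_i=(P^iT/P^nT)^*$. For a module $N$ over an $R$-algebra $R'$,
put $\Phi(N)=M\otimes_RF^e_{R'}(N)$. The algebra will be $T$ for the modules
$\omega_n$ and $R_P$ for the modules $E_n$. The functor $\Phi$ is right exact
and commutes with direct limits and with base change. Finally, for $n\ge1$
let $W_n$ be the image of $\Phi(\omega_1)\to\Phi(\omega_n)$.

\begin{Lma}\label{ranks}
For every $Q\in V(P)$ the following hold.
\begin{enumerate}
\item $\rank_B\Phi(\omega_n/\omega_i)=\lambda_{R_P}(\Phi(E_n/E_i))$ for
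$0\le i\le n$.
\item $\rank_BW_n=\ell_e(M_P)$ for all large $n$.
\item $\height Q=\height P+h$.
\end{enumerate}
\end{Lma}

\begin{proof}
The ideal $\fp=PT$ is prime, and $R_P\to T_\fp$ is a flat local map whose
closed fiber is a field. For a finitely generated $T$-module killed by a
power of $P$, localizing at $\fp$ is the same as tensoring over $B$ with the
fraction field of $B$. Its rank over $B$ is therefore its length at $\fp$.

Both $(\omega_n)_\fp$ and $E_n\otimes_{R_P}T_\fp$ are injective hulls of the
residue field of $(T_n)_\fp$. They are thus isomorphic, and any isomorphism
matches the annihilators of $P^i$. This proves (1). It also shows that
$\rank_BW_n$ is the length of the image of $\Phi(E_1)\to\Phi(E_n)$. Now
$\Phi(E_1)$ has finite length and $\Phi(E_{R_P})=\varinjlim\Phi(E_n)$, so (2)
follows.

As a $B$-module, $T\cong\prod_nP^nT/P^{n+1}T$ is a product of free modules,
so it is flat. The closed fiber $T/(y)T$ has Hilbert--Samuel function
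$n\mapsto\rank_BT_n=\lambda(R_P/P^nR_P)$. Its dimension is therefore
$\height P$, which gives (3).
\end{proof}

\begin{Lma}\label{onen}
Fix $n\ge1$. For general $Q$, the modules $\Phi(\omega_n)$ and
$\Phi(\omega_n/\omega_1)$ are free over $B$.
\end{Lma}

\begin{proof}
Let $N$ be a finitely generated $R$-module killed by a power of $P$. After
inverting an element outside $P$, all the nonzero factors in a prime
filtration of $N$ are isomorphic to $A$. So, for general $Q$, the module
$N_T$ is free over $B$, of rank $\lambda(N_P)$.

Choose a finitely generated $R$-submodule $\Omega\subseteq E_n$ with
$\Omega_P=E_n$. Consider the exact sequence
\[
0\longrightarrow\Omega'\longrightarrow\Omega
\xrightarrow{(x_1,\dots,x_r)}\Omega^r\longrightarrow\Omega''
\longrightarrow0,
\]
in which $\Omega'=(0:_\Omega P)$ and $\Omega'_P=E_1$. For general $Q$, the
terms of this sequence, as well as $\Phi(\Omega)$ and $\Phi(\Omega/\Omega')$,
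become free over $B$ after tensoring with $T$. The sequence then splits over
$B$, and dualizing it gives
\[
\Omega_T^*/P\Omega_T^*\cong(\Omega'_T)^*\cong B .
\]
By Nakayama's lemma there is a surjection $T_n\to\Omega_T^*$. Both modules
are free over $B$ of rank $\lambda(E_n)=\lambda(R_P/P^nR_P)$, so it is an
isomorphism. Thus $\Omega_T\cong\omega_n$, and $\Omega'_T$ corresponds to
$\omega_1$. Hence $\Phi(\omega_n)\cong\Phi(\Omega)_T$ and
$\Phi(\omega_n/\omega_1)\cong\Phi(\Omega/\Omega')_T$ are free over $B$.
\end{proof}

The open set in Lemma~\ref{onen} depends on $n$. The next lemma removes this
dependence.

\begin{Lma}\label{alln}
For general $Q$, the modules $\Phi(\omega_n)$ and $\Phi(\omega_n/\omega_1)$
are free over $B$ for all $n\ge1$ simultaneously.
\end{Lma}

\begin{proof}
Fix $i\in\{0,1\}$, and let $Q\in V(P)$ be arbitrary for the moment. Regard
$L=P^iT$ as an $S$-module and put $L_n=L/(X)^nL$, so that
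$L_n^*=\omega_{n+i}/\omega_i$. Put $Z_j=X_j^q$, $G=F_S^e(L)$ and
\[
G_n=G/(Z)^nG=F_S^e(L_n).
\]
The functor $F^e_S$ is exact because $S$ is regular, and $L_n$ has a finite
filtration with factors $S/(X)$. So $G_n$ has a finite filtration with
factors $S/(Z)$. Hence it is free over $B$, of rank $q^r\rank_BL_n$, and this
rank does not depend on $Q$.

For a finitely generated $S$-module $U$ killed by a power of $(X)$, we have
$U^*\cong\Ext^r_S(U,S)$. Indeed, $U$ is a module over
$S'=S/(X_1^t,\dots,X_r^t)$ for some $t$. Since $(S')^*\cong S'$, both sides
are isomorphic to $\Hom_{S'}(U,S')$. Ext commutes with the flat base change
$F^e_S$, so $F_S^e(L_n^*)\cong G_n^*$. Consequently
\[
\Phi(L_n^*)\cong M_T\otimes_SF_S^e(L_n^*)\cong M_T\otimes_SG_n^* .
\]

The transpose of the matrix in \eqref{pres} defines maps $\mu:G^a\to G^b$ and
$\mu_n:G_n^a\to G_n^b$. Put $C=\coker\mu$, a finitely generated module over
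$B[[Z_1,\dots,Z_r]]$. Then
\[
\coker\mu_n=C/(Z)^nC,\qquad\coker\mu_n^*\cong\Phi(L_n^*).
\]
A map of finite free $B$-modules has free cokernel if and only if its dual
does. So $\Phi(L_n^*)$ is free over $B$ if and only if $C/(Z)^nC$ is.
Moreover, by Lemma~\ref{ranks}(1), the number
\[
H(n):=\rank_BC/(Z)^nC=\rank_B\Phi(L_n^*)+(b-a)\rank_BG_n
\]
does not depend on $Q$.

When $Q=P$ the ring $B$ is a field. Let $C_0$ be the module $C$ obtained in
this case, so that $H=H_{C_0}$, and let $N$ be the integer that
Lemma~\ref{macaulay} attaches to $C_0$. By Lemma~\ref{onen}, for general $Q$
the finitely many modules $C/(Z)^nC$ with $n\le N$ are free over $B$. For
such $Q$, the $k[[Z]]$-module $\overline C=C/(y)C$ satisfies
$H_{\overline C}(n)=H(n)$ for $n\le N$. Hence $H_{\overline C}(n)\le H(n)$
for all $n$. This says that the number of generators of $C/(Z)^nC$ over the
local domain $B$ is at most its rank. So $C/(Z)^nC$ is free for all $n$, and
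therefore so is $\Phi(L_n^*)$.
\end{proof}

\begin{Prop}\label{generic}
For general $Q$, the module $M_T/I_e(M_T)$ is free of rank $\ell_e(M_P)$ over
$B/(y)\brq$, and $s_e(M_Q)=s_e(M_P)$. If $R_P$ is F-pure, then for general
$Q$ the ring $R_Q$ is F-pure and $\delta(R_Q)\le\height P$.
\end{Prop}

\begin{proof}
Let $Q$ be as in Lemma~\ref{alln}. The exact sequence
\[
0\longrightarrow W_n\longrightarrow\Phi(\omega_n)\longrightarrow
\Phi(\omega_n/\omega_1)\longrightarrow0
\]
splits over $B$, so $W_n$ is a free direct summand of $\Phi(\omega_n)$ over
$B$. The module $E'_n=(0:_{E_T}P^n)$ is the injective hull of $k$ over $T_n$.
Hence
\[
E'_n\cong\Hom_B(T_n,E_B)\cong\omega_n\otimes_BE_B\cong
\varinjlim_t\ \omega_n/(y_1^t,\dots,y_h^t)\omega_n,
\]
where the transition maps are multiplication by $y_1\cdots y_h$. The socle of
$E'_n$ is the copy $\omega_1/(y)\omega_1$ of $k$ in the term $t=1$. Applying
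$\Phi$ gives
\[
\Phi(E'_n)\cong\varinjlim_t\
\Phi(\omega_n)/(y_1^{tq},\dots,y_h^{tq})\Phi(\omega_n).
\]
The transition maps are now multiplication by $(y_1\cdots y_h)^q$, and they
are injective because $\Phi(\omega_n)$ is free over $B$. So the image of
$\Phi(k)$ in $\Phi(E'_n)$ is the image of $W_n$ in the term $t=1$, which is
$W_n/(y)\brq W_n$. For large $n$ this image is $M_T/I_e(M_T)$, because
$E_T=\bigcup_nE'_n$ and $\Phi(k)$ has finite length. The first assertion now
follows from Lemma~\ref{ranks}(2). It gives $\ell_e(M_Q)=q^h\ell_e(M_P)$, and
so $s_e(M_Q)=s_e(M_P)$ by Lemma~\ref{ranks}(3).

If $R_P$ is F-pure, apply the first assertion with $M=R$ and $e=1$. For
general $Q$, the ring $T/I_1(T)$ is a nonzero free module over $B/(y)^{[p]}$,
so $(y_1\cdots y_h)^{p-1}\notin I_1(T)$. Thus $R_Q$ is F-pure and
$\nu_1(R_Q)\ge h(p-1)$. By Lemma~\ref{fpt} we have $\fpt(R_Q)\ge h$, and
hence $\delta(R_Q)\le\height Q-h=\height P$.
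\end{proof}

\begin{Thm}\label{semi}
Let $R$ be a Noetherian ring of characteristic $p$, of any Krull dimension,
such that $R/P$ is J-0 for every prime $P$.
\begin{enumerate}
\item For every finitely generated module $M$ and every $e$, the function
$s_{e,M}$ is lower semicontinuous and takes finitely many values.
\item There is a constant $C$ such that $|s_e(R_P)-s(R_P)|\le C/p^e$ for all
$P\in\Spec(R)$ and all $e\ge1$.
\item The F-signature $s$ is lower semicontinuous. In particular, the set of
primes $P$ for which $\widehat{R_P}$ is strongly F-regular is open.
\end{enumerate}
\end{Thm}

\begin{proof}
Suppose that an element $g_P\notin P$ is given for each prime $P$. Then
finitely many of the sets $V(P)\cap D(g_P)$ cover $\Spec(R)$. Indeed, a
minimal closed set that is not covered by finitely many of them would be
irreducible, say $V(P)$. But $V(P)$ is the union of $V(P)\cap D(g_P)$ and a
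smaller closed set.

(1) The set $\{s_{e,M}>t\}$ is stable under generization by
Lemma~\ref{basic}(3). By Proposition~\ref{generic}, for each $P$ the function
$s_{e,M}$ is constant on some $V(P)\cap D(g_P)$. So the set is open by
Proposition~\ref{nagata}, and there are finitely many values by the first
paragraph.

(2) If $R_P$ is not F-pure, then $s_e$ and $s$ vanish on $V(P)$ for all
$e\ge1$, by Lemma~\ref{basic}(3). If $R_P$ is F-pure, then
Proposition~\ref{generic} gives $\delta(R_Q)\le\height P$ for general $Q$. In
either case, Theorem~\ref{rate} shows that there is $g_P\notin P$, independent
of $e$, such that $|s_e-s|\le(\height P)/p^e$ on $V(P)\cap D(g_P)$ for all
$e\ge1$. Finitely many of these sets cover $\Spec(R)$, and we let $C$ be the
largest of the corresponding heights.

(3) By (1) and (2), $s$ is a uniform limit of lower semicontinuous functions,
so it is lower semicontinuous. The set in question is $\{s>0\}$, by
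Lemma~\ref{basic}(1) and Theorem~\ref{known}.
\end{proof}

\begin{Rem}
Since $s_{e,M}$ takes finitely many values, the sets $\{s_{e,M}\ge t\}$ are
open too. For $e\ge1$, the set $\{s_e\ge1\}$ is the regular locus. So, in any
dimension and for any fixed $e\ge1$, condition \eqref{J} is equivalent to the
openness of all the sets $\{s_e\ge t\}$ for all quotients of $R$.
\end{Rem}

\section{Rings of finite Krull dimension}

In bounded dimension, the invariants of singular rings stay away from $1$.
This yields a converse to Theorem~\ref{semi}.

\begin{Lma}\label{gap}
Let $R$ be a local ring of dimension at most $d$ that is not regular, and let
$e\ge1$. Then $s_e(R)\le1-q^{-d}$ and $s(R)\le(1+p^{-d})^{-1}$.
\end{Lma}

\begin{proof}
We may assume that $\dim(R)=d$. The number $q^ds_e(R)$ is an integer, and
$s_e(R)<1$ by Theorem~\ref{known} and Lemma~\ref{basic}(3). This gives the
first bound.

For the second, we may assume that $s(R)>0$ and that $R$ is complete with
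algebraically closed residue field. Then $R$ is a domain, by the proof of
Theorem~\ref{rate}. Write $R^{1/q}\cong R^{\oplus a_e}\oplus N$, where $N$
has rank $q^d-a_e$. Since ${}^1\!N$ has rank $p^d(q^d-a_e)$, we get
$a_{e+1}\le a_ea_1+p^d(q^d-a_e)$. Dividing by $(pq)^d$ and letting
$e\to\infty$ gives $s(R)\le s(R)s_1(R)+1-s(R)$. Hence
$s(R)\le(2-s_1(R))^{-1}\le(1+p^{-d})^{-1}$.
\end{proof}

\begin{Thm}\label{converse}
Let $R$ be any Noetherian ring of characteristic $p$ and finite Krull
dimension $d$. Then $|s_e-s|\le d/p^e$ on $\Spec(R)$ for all $e\ge1$.
Moreover, for each fixed $e\ge1$ the following are equivalent.
\begin{enumerate}
\item $R/P$ is J-0 for every prime $P$.
\item $s_e$ is lower semicontinuous for the ring $R/I$, for every ideal $I$.
\item $s$ is lower semicontinuous for the ring $R/I$, for every ideal $I$.
\end{enumerate}
\end{Thm}

\begin{proof}
The estimate is Theorem~\ref{rate}. Condition (1) passes to quotients, so it
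implies (2) and (3) by Theorem~\ref{semi}. By Lemma~\ref{gap}, the regular
locus of $R/P$ is equal to each of the subsets $\{s_e>1-q^{-d}\}$ and
$\{s>(1+p^{-d})^{-1}\}$ of $\Spec(R/P)$. It contains the generic point, and
it is open if (2) or (3) holds.
\end{proof}

\begin{Rem}
In infinite dimension, (2) and (3) do not imply (1). Let $k$ be algebraically
closed of characteristic $2$. For $n\ge2$, let $R_n$ be the local ring at the
vertex of the quadric cone defined by $f_n=x_1y_1+\dots+x_ny_n$. It has
dimension $2n-1$. Multiplication by $f_n$ is a differential on
$k[x,y]/(x,y)^{[2]}$. This differential module is a tensor product of $n$
factors, each of dimension $4$ with homology of dimension $2$. So the
differential has rank $(4^n-2^n)/2$, and \eqref{fedder} gives
$s_1(R_n)=1-2^{-n}$. Also $\prod_{j\ge2}x_jy_j\notin I_1(R_n)$, so
$\delta(R_n)\le1$ by Lemma~\ref{fpt}. Since $a_{e+1}\ge a_ea_1$, we have
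$s_e(R_n)\ge(1-2^{-n})^e$, and Theorem~\ref{rate} gives
$s(R_n)\ge(1-2^{-n})^e-2^{-e}$ for every $e\ge1$. Thus $s_e(R_n)$ and
$s(R_n)$ tend to $1$ as $n\to\infty$.

Hochster's construction \cite{H} produces a Noetherian domain $R$ with one
maximal ideal $\fm_n$ for each $n\ge2$, and with two further properties. The
local ring $R_{\fm_n}$ is the ring $R_n$ formed over an extension field of
$k$, and every nonzero element of $R$ lies in only finitely many $\fm_n$.
This domain is not J-0. However, for $t<1$ the sets $\{s_e\le t\}$ and
$\{s\le t\}$ are finite sets of maximal ideals, so $s_e$ and $s$ are lower
semicontinuous for $R$. Every proper quotient of $R$ is semilocal with
excellent local rings, so it satisfies \eqref{J} and Theorem~\ref{semi}
applies to it.
\end{Rem}

\begin{Rem}
We have proved uniform convergence for every ring that has finite Krull
dimension or satisfies \eqref{J}. We have not proved it for rings with
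neither property. It would follow if $\delta(R)$ in Theorem~\ref{rate} could
be replaced by an absolute constant. We do not know whether this is possible,
and we know of no local ring with $|s_e(R)-s(R)|>1/p^e$.
\end{Rem}

\end{document}
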